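\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}_{\mathcal{A}}}
\newcommand{\Mc}{\mathcal{M}^c_{\mathcal{A}}}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}
\renewcommand{\arraystretch}{1.2}

\title{A Short Classification of Moduli Spaces of\\
Arrangements of 10 Lines with a Quadruple Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amram, Teicher and Ye classified the moduli spaces of non-reductive
arrangements of 10 complex lines with a quadruple point. We give a short,
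self-contained proof of this classification by hand. The proof also corrects
the list of exceptions: exactly eleven lattices, rather than nine, have a
moduli space that remains reducible modulo complex conjugation. These moduli
spaces consist of 2, 3 or 4 points, and we give equations for all of them.
\end{abstract}

\section{Introduction}

Let $\A=\{L_1,\dots,L_n\}$ be a \emph{line arrangement}, that is, a list of
distinct lines in $\mathbb{CP}^2$. Its \emph{intersection lattice} $L(\A)$
records which sets of lines are concurrent. Two arrangements are
\emph{lattice isomorphic} if their lattices agree after renumbering. A point
on three or more of the lines is a \emph{multiple point}.

The lattice need not determine the topology of the complement. Rybnikov
\cite{Ryb} found lattice isomorphic arrangements of 13 lines whose complements
have different fundamental groups. By Randell's theorem \cite{Ran}, however,
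the diffeomorphism type of the complement is constant in a connected family
with constant lattice. This leads to the \emph{moduli space}
\[
\M=\{\mathcal B\in((\mathbb{CP}^2)^*)^n \mid L(\mathcal B)=L(\A)\}/PGL(3,\mathbb C)
\]
and to its quotient $\Mc$ by complex conjugation. We say that $\Mc$ is
\emph{irreducible} if $\M=Z\cup\overline Z$ for some irreducible set $Z$.

Nazir and Yoshinaga \cite{NY} treated these spaces for up to 8 lines, and Ye
\cite{Ye} for 9 lines. It is shown in \cite{NY} that $\M$ is irreducible if
some line carries at most two multiple points and the remaining lines have an
irreducible moduli space. One therefore studies \emph{non-reductive}
arrangements, in which every line carries at least three multiple points.
Those with 10 lines and only double and triple points are considered in
\cite{ACTY}. Those with 10 lines and a quadruple point are the subject of
Amram, Teicher and Ye \cite[Sections 4 and 5]{ATY}. We prove their main result
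in the following corrected form.

\begin{thm}\label{main}
Let $\A$ be a non-reductive arrangement of $10$ lines with a quadruple point.
Then $\Mc$ is reducible if and only if $\A$ is lattice isomorphic to one of
the arrangements $\E_1,\dots,\E_{11}$ of Tables \ref{T1} and \ref{T2}. These
eleven lattices are pairwise non-isomorphic. The moduli space of $\E_k$
consists of one point $\E_k(t)$ for each root $t$ of $f_k$.
\end{thm}

\begin{table}[htb]
\centering\small
$\begin{array}{c|l|l|l|l}
k&f_k&X&Y&g(x)\\\hline
1&t^2-3t+1&0,\ 2-t,\ 3-t&1,\ 1-t,\ 2-t&tx+1-t\\
2&t^3-t^2+1&0,\ 1-t,\ t-t^2&1,\ 1-t,\ t-t^2&tx+1-t\\
3&t^2-t-1&0,\ 1-t,\ -1&-t,\ 1-t,\ -1&tx+1-t\\
4&2t^2-1&0,\ 2t-1,\ 2-2t&1-t,\ 2t-1,\ 2-2t&tx+1-t\\
5&t^4+t^3+t^2+t+1&1,\ t,\ t^3&1,\ t,\ t^2,\ t^4&t^4x\\
6&t^3-t^2+2t-1&0,\ 1,\ 1-t&1,\ t,\ 1-t,\ t-t^2&1-(t^2-t+1)x
\end{array}$
\caption{$\E_k(t)$ consists of the lines $x=c$ for $c\in X$, the lines $y=c$
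for $c\in Y$, and $y=x$, $y=tx$, $y=g(x)$. For $k\le4$ it also contains the
line at infinity.}\label{T1}
\end{table}

\begin{table}[htb]
\centering\small
$\begin{array}{c|l|l|l}
k&f_k&(u,v,w)&Y\\\hline
7&t^3-2t^2-t+1&(2t-1,\ t^2,\ t-1)&tu,\ v,\ (t-1)w\\
8&t^3-2t^2+3t-1&((t-1)^2,\ -t^2,\ t^2-t+1)&tu,\ (1-t)v,\ u\\
9&t^3-2t^2+3t-1&(2t-1,\ t^2-t,\ t)&tu,\ v,\ u\\
10&t^3-t^2+2t-1&(2t-1,\ t^2,\ t-1)&tu,\ v,\ u\\
11&t^2-4t+2&(2t-1,\ t^2,\ t-1)&tu,\ v,\ u
\end{array}$
\caption{$\E_k(t)$ consists of the line at infinity, the lines $y=c$ for
$c\in Y$, and $x=0$, $x=y$, $x=ty$, $x=tu$, $x=y+(t-1)v$,
$x=ty-t(t-1)w$.}\label{T2}
\end{table}

For $k\le9$, the lattice of $\E_k$ is the one that leads to equation $(k)$ of
\cite{ATY}. The lattices of $\E_{10}$ and $\E_{11}$ are missing from
\cite[Theorem 5.2]{ATY}, so that statement is false as it stands; see Remark
\ref{gap}. Realization spaces with ten elements have since been surveyed with
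computer algebra by Corey and Luber \cite{CL} and by Isham, Kaplan, Kimport,
Lawrence, Peilen and Weinreich \cite{IK}. The two extra lattices lie within
the range of those computations, and we claim no priority for them.

The proof in \cite{ATY} uses Hirzebruch's inequality and the classification
for 9 lines, and then works through the lattices essentially one at a time.
We use neither result, and we do not list the lattices. Once the directions of
the lines are fixed, all incidence conditions are linear. So it is usually
enough to find one equation for one slope, after which the other incidences
can be ignored. We read this equation from a short path in a graph, or by
comparing the heights of a few intersection points. Most families in which the
slopes vary are handled together, by examining the factors of a single
polynomial. The largest enumeration that remains is the thirteen-line Table
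\ref{T3}, which produces five of the eleven exceptions.

Several ingredients come from earlier work. Grid coordinates for two pencils
are used in \cite{NY,Ye,ATY,ACTY}. The coarse division of cases, by the
position of the quadruple points and of the triple points off a pencil,
follows \cite{ATY}. Linearity for fixed directions is the starting point of
the theory of parallel drawings \cite{SW}. Obtaining an equation by composing
projections around a polygon is the idea behind Guerville-Ball\'e's splitting
polygons \cite{GB}.

Section 2 contains two elementary lemmas, and Section 3 excludes points of
multiplicity greater than 4. Sections 4 and 5 treat several quadruple points
and one quadruple point, respectively. Section 6 checks the exceptional
arrangements and completes the proof.

\section{Preliminaries}

From now on $\A$ is a non-reductive arrangement of 10 lines. A
\emph{realization} is an arrangement with the same numbered lattice as $\A$.
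In each proof we name the lines using only the lattice, and then normalize the
coordinates. The equations we derive therefore hold for every realization. We
say that $\A$ has \emph{type $k$} if, after renumbering, every realization is
projectively equivalent to $\E_k(t)$ for some root $t$ of $f_k$.

Call an equation in $t$ with rational coefficients \emph{harmless} if it is
linear, or quadratic without real roots.

\begin{lemma}\label{linear}
Suppose that every realization has affine coordinates in which the directions
of its lines are prescribed rational functions over $\mathbb Q$ of a number
$t$. One prescribed line may be at infinity. If $t$ always satisfies a fixed
harmless equation, then $\Mc$ is irreducible.
\end{lemma}

\begin{proof}
Fix $t$. The determinant of three lines is linear in their constant terms. So
the realizations with this value of $t$ form a Zariski open subset of a vector
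space, and their image $Z_t$ in $\M$ is irreducible or empty. Moreover
$\overline{Z_t}=Z_{\bar t}$.
\end{proof}

Given two multiple points $O$ and $T$, send the line $OT$ to infinity, whether
or not it belongs to $\A$. Choose coordinates in which the affine lines of
$\A$ through $T$ are the verticals $x=c$, $c\in X$, and those through $O$ are
the horizontals $y=c$, $c\in Y$. These are the \emph{grid lines}. The lines of
$\A$ through neither point are the \emph{transversals}. A transversal $P$ is
the graph of an invertible affine map, also written $P$. A common point of two
transversals is a \emph{crossing}.

Define a bipartite graph on the disjoint union of $X$ and $Y$. Join $x$ to $y$
by an \emph{edge with label $P$} if $P$ is the only transversal through
$(x,y)$. The edges at a vertex have different labels and different other ends.

\begin{lemma}\label{graph}
Suppose there are exactly three transversals $P,Q,R$. A grid line containing
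no crossing has degree $2$ or $3$. A grid line through $P\cap Q$ has degree
$1$, and its edge has label $R$.
\end{lemma}

\begin{proof}
A grid line carries at least two affine multiple points. Each of them lies on
a transversal, so it is an edge or a crossing. On a grid line through
$P\cap Q$, the only other candidate is the intersection with $R$.
\end{proof}

In the second situation we call the grid line a \emph{leaf with label $R$}.

\section{Arrangements of 10 lines with a point of high multiplicity}

\begin{prop}\label{high}
If $\A$ has a point of multiplicity $m\ge5$, then $m=5$ and all other multiple
points are triple points.
\end{prop}

\begin{proof}
The $m$ lines through the point carry at least $2m$ further multiple points.
Each is an intersection point of the other $10-m$ lines. Hence
$2m\le\binom{10-m}{2}$, which forces $m=5$ and equality. So the other five
lines meet in ten distinct points, and no three of them are concurrent.
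\end{proof}

Thus an arrangement as in Theorem \ref{main} has no point of multiplicity
greater than 4.

\section{Arrangements of 10 lines with several quadruple points}

In this section $O$ and $T$ are quadruple points. There may be further ones.

\subsection{The line $OT$ is not in the arrangement}

\begin{thm}\label{apart}
If $OT\notin\A$, then $\Mc$ is irreducible.
\end{thm}

\begin{proof}
Here $|X|=|Y|=4$ and there are two transversals $P,Q$. Every grid line must
meet them in two distinct multiple points, and these are grid points. So the
affine map $Q^{-1}P$ permutes $X$ without fixed points, and therefore has
order 2 or 4. If we normalize the slope of $Q$ to 1, the slope $t$ of $P$
satisfies $t=-1$ or $t^2=-1$, respectively. Apply Lemma \ref{linear}.
\end{proof}

\subsection{The line $OT$ is in the arrangement}

\begin{thm}\label{joined}
If $OT\in\A$, then $\Mc$ is irreducible or $\A$ has type $1$, $2$, $3$ or $4$.
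\end{thm}

\begin{proof}
Here $|X|=|Y|=3$ and there are three transversals. The line at infinity needs
a third multiple point, so two of them, $P$ and $Q$, are parallel. If $R$ is
parallel to them, we can normalize all three slopes to 1 and apply Lemma
\ref{linear}. Otherwise normalize
\[
R(x)=x,\qquad P(x)=tx,\qquad Q(x)=tx+1-t,\qquad t\ne0,1 .
\]
By Lemma \ref{linear}, we are done as soon as $t$ satisfies a harmless
equation. The normal form has two symmetries: the exchange of $x$ and $y$,
which inverts $t$, and $(x,y)\mapsto(1-x,1-y)$, which exchanges $P$ and $Q$.

The affine crossings are $(0,0)$ and $(1,1)$. Put
$S=(X\cap Y)\setminus\{0,1\}$, and write an edge with label $P$ or $Q$ as an
\emph{arrow} $x\to y$. Lemma \ref{graph} says the following.
\begin{itemize}
\item A vertex $0$ is a leaf with label $Q$, and a vertex $1$ is a leaf with
label $P$.
\item The $R$-edges join the two copies of the elements of $S$. Each element
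of $S$ has an incoming and an outgoing arrow.
\item Every other vertex has both a $P$-edge and a $Q$-edge.
\end{itemize}
Counting the multiple points on $R$ gives
\begin{equation}\label{count}
|S|+|\{0,1\}\cap(X\cup Y)|\ge3 .
\end{equation}

\case{Case 1: $|S|=3$.}
No affine crossing is a multiple point, so each of $P,Q$ labels at least two
arrows on $S$. There are no loops. If $P$ or $Q$ exchanges two elements, then
$t=-1$. Otherwise there is a $P$-path $a\to b\to c$, so that $c-b=t(b-a)$, and
a $Q$-path of length two sharing no arrow with it. The latter is
$c\to b\to a$, $b\to a\to c$ or $a\to c\to b$. These give $t=-1$, $t=-1/2$ and
$t=-2$.

\case{Case 2: $S=\{a,b\}$.}
By \eqref{count} and the symmetries, we may take $X=\{0,a,b\}$ and
$Y=\{a,b,d\}$. The arrow from $0$ ends at $Q(0)=1-t$.

Suppose $d=1-t$. Then $d\ne0,1$, so $d$ also receives a $P$-arrow, say from
$a$. The arrow into $b$ must be the $Q$-arrow from $a$. Thus $a=(1-t)/t$ and
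$b=2(1-t)$. The arrow into $a$ comes from $b$. If its label is $Q$, then
$t=-1$. If its label is $P$, then $2t^2=1$, and $\A$ has type 4.

Otherwise we may take $a=1-t$, and then $b=P(a)$ or $b=Q(a)$. The vertex $d$
either receives arrows with different labels from both $a$ and $b$, or is a
leaf joined to one of them. The possibilities are as follows.
\[
\begin{array}{c|l|l}
d\ne0,1&PP(a)=Q(a)&t^2-t-1=0\quad(\text{type }3)\\
&QQ(a)=P(a)&t^2+1=0\\\hline
d=0&Q(a)=0&t+1=0\\
&QP(a)=0&t^2+1=0\\
&QQ(a)=0&t^2+t+1=0\\\hline
d=1&P(a)=1&t^2-t+1=0\\
&PP(a)=1&t^3-t^2+1=0\quad(\text{type }2)
\end{array}
\]
We have omitted $PQ(a)=1$, which the product of the two symmetries turns into
the last row. The unmarked equations are harmless.

\case{Case 3: $S=\{a\}$.}
By \eqref{count}, both $0$ and $1$ occur as leaves. Delete the $R$-edge. The
labels $P,Q$ alternate along the remaining graph. Two consecutive edges
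translate an element of $X$ by $\pm(1-t)/t$, and an element of $Y$ by
$\pm(1-t)$, with the same sign all along a path. So there are no cycles, and
the graph is a union of paths whose ends are leaves or copies of $a$.

A path between two leaves gives $j(1-t)\in\{0,1,t\}$ for an integer $j\ne0$,
which is a linear equation. If there is no such path, then there are exactly
two paths, with four edges in total. They join a leaf $0$ and a leaf $1$ to
the two copies of $a$. By symmetry we may assume that the leaf $0$ is in $X$.
Following the two paths gives:
\[
\begin{array}{c|l|l|l}
\text{lengths}&\text{path from }0&\text{path from }1&\text{equation}\\\hline
1,\ 3&a=1-t&ta-(1-t)=1&t^2-2t+2=0\\
2,\ 2&a=(1-t)/t&a=2-t&t^2-3t+1=0\quad(\text{type }1)\\
3,\ 1&a=2(1-t)&ta=1&2t^2-2t+1=0
\end{array}
\]
The first and last equations are harmless.
\end{proof}

\section{Arrangements of 10 lines with exactly one quadruple point}

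Let $O$ be the only quadruple point, and call the four lines through it
\emph{pencil lines}. Each carries two or three triple points, and is called
\emph{full} if it carries three. A triple point on no pencil line is
\emph{outer}. If $T$ is outer, the grid defined by $O$ and $T$ has $|X|=3$,
$|Y|=4$ and three transversals $P,Q,R$. Any other outer point is either
$P\cap Q\cap R$ or a crossing on a vertical line.

\subsection{At least two outer points}

\begin{thm}\label{twoouter}
If $\A$ has at least two outer points, then $\Mc$ is irreducible or $\A$ has
type $5$ or $6$.
\end{thm}

\begin{proof}
\textbf{Case 1: $P,Q,R$ are concurrent.}
There are no leaves. Choose two edges at each vertex of $Y$. These eight edges
give the vertices of $X$ degrees $3,3,2$. So they form three paths, of lengths
$2,2,4$, between two vertices $x,x'\in X$. The short paths form a 4-cycle, in
which two opposite edges have the same label, say $R$.

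Normalize $R$ to be the identity, and put the common point of $P,Q,R$ at the
origin if it is affine. Then $P$ and $Q$ are both multiplications, with
$0\notin X\cup Y$, or both translations. In either case they lie in a
commutative group acting freely. We shall find that $P$ has finite order. This
excludes translations, and we can then scale so that $x=1$.

Suppose the other two edges of the cycle have the same label $P$. Then
$x'=P(x)=P^{-1}(x)$, so $P$ is multiplication by $-1$. Let $t\ne\pm1$ be the
slope of $Q$. The long path begins and ends with $Q$. Hence $Y=\{\pm1,\pm t\}$
and $X=\{1,-1,\varepsilon t\}$, where the lattice fixes the sign
$\varepsilon$. The eight edges impose no condition on $t$, so $\M$ is
irreducible if there is no ninth edge. A ninth edge means
$Q(\varepsilon t)=\pm1$, which gives the harmless equation $t^2=-1$.

Otherwise the short paths from $x$ have labels $P,R$ and $R,Q$. Then
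$x'=P(x)=Q^{-1}(x)$, so $Q=P^{-1}$. The long path begins with $Q$ and ends
with $P$, so it reads $Q,P,R,P$ or $Q,R,Q,P$ or $Q,P,Q,P$. The first two give
$x'=P^{-3}(x)$. Since $P\ne Q$, the slope $t$ of $P$ then satisfies $t^2=-1$.
The third gives $x'=P^{-4}(x)$, so $t^5=1$ and $\A$ has type 5.

\case{Case 2: a vertical line $V_0$ contains an outer point $T'=P\cap Q$.}
Let $V_1,V_2$ be the other verticals. A triple point on a pencil line either
lies on $R$ or is one of the four points $V_i\cap P$, $V_i\cap Q$ with
$i=1,2$. Hence each pencil line contains exactly one of these four points, and
meets $R$ in a different triple point. The leaf $V_0$ meets $R$ on a pencil
line, which we may take to be the one through $V_1\cap P$. The pencil line
through $V_2\cap Q$ then meets $R$ on $V_1$ or on $P$. Exchanging the roles of
$T$ and $T'$ if necessary, we may assume it does so on $V_1$.

Let $V_0,V_1,V_2$ be $x=0,1,s$, and normalize $P(x)=x$ and $Q(x)=tx$. Then
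$Y=\{1,s,t,st\}$, and $R(x)=1+mx$ with $m=st-1$. The line $y=s$ can meet $R$
in a triple point only on $Q$. So $R(s/t)=s$, that is,
\[
ms=m+1-t .
\]
The line $y=t$ meets $R$ on $V_2$ or on $P$. In the first case $ms=t-1$, so
$s=1/2$ and $t=2/3$, and $\M$ is a point. In the second case $mt=t-1$, so
$s=1-t$ and $t^3-t^2+2t-1=0$. This is type 6.
\end{proof}

\subsection{Exactly one outer point}

\begin{thm}\label{nofull}
If $\A$ has exactly one outer point $T$ and no full line, then $\M$ is
irreducible.
\end{thm}

\begin{proof}
All leaves lie in $Y$, and all other vertices of $Y$ have degree 2. If there
are $\ell$ leaves, then there are $8-\ell$ edges. Counting multiple points on
the verticals gives $8-\ell\ge6$. Counting them on the transversals gives
$(8-\ell)+2\ell\ge9$. So $\ell$ is 1 or 2. Different leaves have different
labels. The transversal labelling a leaf contains $\ell-1$ crossings that are
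multiple points, so it has at least $4-\ell$ edges. This leaves two cases.

\case{Case 1: the label $R$ of some leaf occurs on three edges.}
Normalize $R(x)=x$, $X=\{a,b,c\}$ and $Y=\{a,b,c,0\}$, with $P\cap Q$ on the
line $y=a$. The two triple points on $y=0$ are $(p_0,0)\in P$ and
$(q_0,0)\in Q$, for distinct $p_0,q_0\in\{0,a,b,c\}$. Each of $y=b$ and $y=c$
has exactly one edge besides its $R$-edge, and each of $P,Q$ needs a third
multiple point. So we may assume
\[
P(p_1)=b,\quad p_1\in\{a,c\}\setminus\{p_0\},\qquad
Q(q_1)=c,\quad q_1\in\{a,b\}\setminus\{q_0\}.
\]
The arrangement is now determined by $(a:b:c)$. The only remaining incidence
is $P^{-1}(a)=Q^{-1}(a)$, which reads
\[
F:=bc\,(p_0-q_0)+ac\,(p_1-p_0)-ab\,(q_1-q_0)=0 .
\]
Thus $\M$ is the image of an open subset of this cubic curve. Call the six
forms $a$, $b$, $c$, $a-b$, $a-c$, $b-c$ and their multiples
\emph{degenerate}. None of them vanishes on a realization. A cubic has at most
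one nonlinear irreducible factor, so it suffices to show that every linear
factor of $F$ is degenerate.

Suppose $\{p_0,q_0\}=\{a,0\}$, say $p_0=a$. The verticals $x=b$ and $x=c$ need
second edges, so $p_1=c$ and $q_1=b$. Then $F=a(bc+c^2-b^2-ac)$, and the
second factor is irreducible.

In all other cases, setting any one of $a,b,c$ equal to zero turns $F$ into a
nonzero product of degenerate forms. So in a linear factor of $F$, any two
nonzero coefficients are opposite. Three nonzero numbers cannot be pairwise
opposite, and hence the factor is degenerate.

\case{Case 2: there are two leaves, and each label occurs on two edges.}
Let the leaves have labels $P$ and $Q$. Normalize $R(x)=x$, $P\cap R=(0,0)$
and $Q\cap R=(1,1)$. Then $Y=\{0,1,c,d\}$ and $X=\{c,d,e\}$, and every vertex
of $X$ has degree 2. We may assume that the $P$-edges end at $1$ and $c$, and
the $Q$-edges at $0$ and $d$. One of each starts at $e$.

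If the other $P$-edge starts at $c$, then $P(c)=1$ and $Q(d)=0$. This gives
$e=c^2$ and $1-e=(1-d)^2$. If it starts at $d$, then $e=d\,c^{\pm1}$ and
$1-e=(1-c)(1-d)^{\pm1}$, with two signs fixed by the lattice. Eliminating $e$
shows that $\M$ is the image of an open subset of one of the curves
\begin{gather*}
c^2+(1-d)^2=1,\qquad 2cd=c+d,\qquad c^2-cd+d^2=d,\\
c\,(d^2-d+1)=d,\qquad d\,(c^2-c+1)=c^2 .
\end{gather*}
The first three are smooth conics, and the last two are graphs of rational
functions. So all five are irreducible.
\end{proof}

In the remaining cases there is a full line. We send it to infinity and keep
the other three pencil lines horizontal. The six lines not through $O$ then
form three parallel pairs. The \emph{height} of an affine point is its
$y$-coordinate.

\begin{thm}\label{onefull}
If $\A$ has exactly one outer point and exactly one full line, then $\Mc$ is
irreducible or $\A$ has one of the types $7,\dots,11$.
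\end{thm}

\begin{proof}
Put the outer point at the origin. The six lines not through $O$ can be
written as
\[
\begin{array}{lll}
V_1:\ x=0,& V_2:\ x=y,& V_3:\ x=ty,\\
P_1:\ x=tu,\qquad& P_2:\ x=y+(t-1)v,\qquad& P_3:\ x=ty-t(t-1)w,
\end{array}
\]
with $t\ne0,1$ and $uvw\ne0$. Apart from the origin they have nine distinct
affine intersection points. For $\{i,j,k\}=\{1,2,3\}$, let $y_{ij}$ be the
height of $P_i\cap V_j$, and let $s_i$ be the height of $P_j\cap P_k$. Then
$s_i=y_{jk}+y_{kj}$, and
\[
y_{12}=tu,\quad y_{13}=u,\quad y_{21}=(1-t)v,\quad y_{23}=v,\quad
y_{31}=(t-1)w,\quad y_{32}=tw .
\]
Each horizontal line contains exactly two of the nine points, and these two
lie on no common $V_i$ or $P_i$. So it gives either an equation $s_i=y_{ij}$,
which we record as an arrow $i\to j$, or an equation $y_{ij}=y_{kl}$ with
$i\ne k$ and $j\ne l$. The three equations involve six different symbols.
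Every $j$ occurs as the second index of some $y_{ij}$ among them, since $V_j$
needs a third multiple point. We list the possibilities up to permutations of
the indices.

\emph{No arrow.} All six $y_{ij}$ occur. An equation is either of the form
$y_{ij}=y_{ji}$, or stays within one of the sets $\{y_{12},y_{23},y_{31}\}$
and $\{y_{21},y_{32},y_{13}\}$. These sets have odd size, so we may assume
that $y_{12}=y_{21}$ occurs. Then $y_{13}$ is paired with $y_{31}$ or $y_{32}$.

\emph{One arrow, $1\to2$.} The line $P_1$ needs a third multiple point, so
$y_{13}$ is paired with $y_{21}$, $y_{31}$ or $y_{32}$. The remaining equation
is $y_{23}=y_{31}$, $y_{23}=y_{32}$ or $y_{21}=y_{32}$.

\emph{At least two arrows.} Two arrows have a common head, or form a 2-cycle,
or form a path. For $1\to3$ and $2\to3$, adding the two equations gives
$(2t-1)w=0$, which is harmless. For $1\to2\to1$, the third equation contains
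$y_{13}$ or $y_{23}$, and by symmetry we take $y_{13}$. For $1\to2\to3$, it
contains $y_{21}$ or $y_{31}$.

Table \ref{T3} lists the resulting systems. For every $t\ne0,1$, the first two
equations are independent and determine $(u,v,w)$ up to a factor, which a
homothety removes. Substituting in the third equation and cancelling factors
$t$ and $t-1$ gives the condition shown. Each condition is impossible, or
harmless, or yields the indicated type.
\end{proof}

\begin{table}[htb]
\centering\small
$\begin{array}{l|l|l|l|c}
\text{two equations}&(u,v,w)&\text{third}&\text{condition}&\text{type}\\\hline
y_{13}=y_{31},\ y_{23}=y_{32}&(t-1,\ t,\ 1)&y_{12}=y_{21}&\text{impossible}&\\
y_{13}=y_{32},\ y_{23}=y_{31}&(t,\ t-1,\ 1)&y_{12}=y_{21}&2t^2-2t+1=0&\\\hline
s_1=y_{12},\ y_{23}=y_{31}&(2t-1,\ t^2-t,\ t)&y_{13}=y_{21}&t^3-2t^2+3t-1=0&9\\
&&y_{13}=y_{32}&\text{impossible}&\\
s_1=y_{12},\ y_{23}=y_{32}&(2,\ t,\ 1)&y_{13}=y_{21}&t^2-t+2=0&\\
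&&y_{13}=y_{31}&t-3=0&\\
s_1=y_{12},\ y_{21}=y_{32}&(2-t,\ t,\ 1-t)&y_{13}=y_{31}&t^2-3t+3=0&\\\hline
s_1=y_{12},\ s_2=y_{21}&((t-1)^2,\ -t^2,\ t^2-t+1)&y_{13}=y_{31}&t^2-2t+2=0&\\
&&y_{13}=y_{32}&t^3-2t^2+3t-1=0&8\\
s_1=y_{12},\ s_2=y_{23}&(2t-1,\ t^2,\ t-1)&y_{21}=y_{32}&t+1=0&\\
&&y_{21}=y_{13}&t^3-t^2+2t-1=0&10\\
&&y_{31}=y_{13}&t^2-4t+2=0&11\\
&&y_{31}=s_3&t^3-2t^2-t+1=0&7
\end{array}$
\caption{One outer point and one full line.}\label{T3}
\end{table}

\subsection{No outer point, or several full lines}

Write the six lines not through $O$ as $x=my-k$, abbreviated $(m,k)$. The
coefficient $m$ takes three distinct values $m_1,m_2,m_3$, each twice. Two
lines $(m,k)$ and $(m',k')$ meet at height $y$ exactly when
\begin{equation}\label{height}
k'-k=y\,(m'-m).
\end{equation}
Changes of the coordinate $x$ apply an arbitrary affine map to the $m_i$. So
Lemma \ref{linear} applies whenever $t=(m_3-m_1)/(m_2-m_1)$ satisfies a
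harmless equation.

\begin{thm}\label{noouter}
If $\A$ has no outer point and at most one full line, then $\Mc$ is
irreducible.
\end{thm}

\begin{proof}
There are at most nine triple points, and each lies on two of the six lines.
Those lines need three multiple points each. So there are exactly nine triple
points, there is a full line, and each of the six lines has exactly two affine
triple points. The six lines are therefore the sides of a hexagon or of two
triangles, with these points as vertices. The vertices have three distinct
heights $a,b,c$, each occurring twice.

Given the $m_i$ and the heights, the equations \eqref{height} can be solved
for the constants $k$ exactly when $\sum y\,(m'-m)=0$ around each polygon. The
solutions then depend on one free additive constant for each polygon. So it is
enough to study these closing conditions.

\case{Case 1: a hexagon.}
The condition is $F:=a\mu_a+b\mu_b+c\mu_c=0$. Here each $\mu$ is a sum of two
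differences $m_i-m_j$, and $\mu_a+\mu_b+\mu_c=0$. If $F$ is zero or
irreducible, we are done. Otherwise $F=f(a,b,c)\,g(m_1,m_2,m_3)$ with $f$ and
$g$ linear, and it suffices to show that one factor vanishes on no
realization. This is clear if $g$ is proportional to a difference. If not,
every nonzero $\mu$ equals $\pm(2m_i-m_j-m_k)$, for one fixed $i$. As the
three forms sum to zero, one is zero and the other two are opposite. So $f$ is
proportional to a difference of two heights.

\case{Case 2: two triangles.}
Each triangle has one side in each direction and one vertex at each height.
Let $y_i$ be the height of the vertex opposite the side with coefficient
$m_i$. The closing condition is
\[
y_1(m_2-m_3)+y_2(m_3-m_1)+y_3(m_1-m_2)=0 .
\]
It says that $m_i\mapsto y_i$ extends to an affine map. If the two triangles
have the same $y_i$, they give the same irreducible equation. Otherwise an
affine map permutes $m_1,m_2,m_3$ nontrivially. A transposition makes one
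$m_i$ the mean of the other two, and a 3-cycle gives $t^2-t+1=0$. Both
conditions are harmless.
\end{proof}

\begin{thm}\label{twofull}
If $\A$ has at least two full lines, then $\Mc$ is irreducible.
\end{thm}

\begin{proof}
Let $y=0$ be a second full line. Then $k$ also takes three values, each twice.
After renumbering, the six lines are the $(m_i,k_j)$ with $i\ne j$. With
indices modulo 3, put
\[
A_i=(m_{i+1},k_{i+2}),\quad B_i=(m_{i+2},k_{i+1}),\quad
\xi_i=m_{i+1}-m_{i+2},\quad \eta_i=k_{i+1}-k_{i+2}.
\]
Each of the vectors $\xi,\eta$ has nonzero entries with sum zero. A harmless
equation for a ratio $\xi_i/\xi_j$ finishes the proof. So does one for
$\eta_i/\eta_j$, by exchanging the two full lines. The intersection points of
the six lines off the two full lines are
\[
a_i=A_{i+1}\cap A_{i+2},\qquad b_i=B_{i+1}\cap B_{i+2},\qquad c_i=A_i\cap B_i .
\]
By \eqref{height}, their heights are $\eta_{i+2}/\xi_{i+1}$,
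$\eta_{i+1}/\xi_{i+2}$ and $-\eta_i/\xi_i$.

Let $H,H'$ be the other two pencil lines. Two triple points on one of them
involve four different lines among the six. So they form a pair $a_ib_j$,
$c_ic_j$, $c_ia_i$ or $c_ib_i$.
\begin{itemize}
\item A pair $a_ib_j$ with $i\ne j$ makes two entries of $\xi$ or two entries
of $\eta$ equal. This is harmless, so assume that it does not occur.
\item A pair $c_ic_j$ gives $\eta=\lambda\xi$ for some $\lambda$. Then
$c_1,c_2,c_3$ all have the same height.
\item A pair $a_ib_i$ at height $\lambda$ gives $\eta=\lambda\tau_i\xi$, where
$\tau_i$ exchanges the entries $i+1$ and $i+2$. Then $c_i$ has height
$-\lambda\ne\lambda$.
\end{itemize}
Hence the set of triple points on each of $H,H'$ is $\{c_1,c_2,c_3\}$,
$\{a_i,b_i\}$, $\{c_i,a_i\}$ or $\{c_i,b_i\}$.

If both sets are of the first two kinds, then $\xi$ is an eigenvector of a
transposition or of a 3-cycle. So two of its entries are equal, or their ratio
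is a primitive cube root of unity. Both conditions are harmless.

Otherwise we may assume that the triple points on $H$ are $c_1$ and $a_1$,
since an odd permutation of the indices exchanges the $A$'s with the $B$'s.
Thus
\begin{equation}\label{ca}
\eta_1/\eta_3=-\xi_1/\xi_2 .
\end{equation}
If $B_1,B_2,B_3$ are concurrent, then $\eta$ is proportional to
$(\xi_2,\xi_3,\xi_1)$, and \eqref{ca} gives $(\xi_1/\xi_2)^2=-1$. If they are
not, then $B_2$ and $B_3$ both have their third multiple point on $H'$. So
$H'$ carries $\{c_2,b_2\}$ or $\{c_3,b_3\}$. That is,
$\eta_2/\eta_3=-\xi_2/\xi_1$ or $\xi_3/\xi_2=-\eta_3/\eta_1$. Together with
\eqref{ca} and $\sum\eta_i=\sum\xi_i=0$, this gives
\[
\xi_1/\xi_2+\xi_2/\xi_1=1\qquad\text{or}\qquad\eta_1/\eta_3+\eta_3/\eta_1=1 .
\]
All three equations are harmless.
\end{proof}

\section{The exceptional arrangements}

\begin{proof}[Proof of Theorem \ref{main}]
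By Proposition \ref{high}, Sections 4 and 5 cover all cases. So $\Mc$ is
irreducible unless $\A$ has one of the eleven types.

Conversely, we check that $\E_k(t)$ has exactly the incidences from which it
was derived. Those incidences hold by construction. Each $f_k$ is irreducible
over $\mathbb Q$, so we can compare numbers by reducing modulo $f_k$. In Table
\ref{T1} the ten lines are distinct. The next table lists the values of the
transversals on $X$ other than those given by the edges found above, and it
lists the affine crossings.
\[
\begin{array}{c|l|l}
k&\text{other values}&\text{affine crossings}\\\hline
1&0,\ 3-t,\ 2-2t&(0,0),\ (1,1)\\
2&0,\ 1-t^2,\ 2-t&(0,0),\ (1,1)\\
3&0,\ 1-2t&(0,0),\ (1,1)\\
4&0,\ t&(0,0),\ (1,1)\\
5&t^3&(0,0)\\
6&0,\ 1-t^2&(0,0),\ (t,t),\ (t^2-t+1,\ 1-t)
\end{array}
\]
None of these values is in $Y$, and no crossing lies on an additional grid
line. For Table \ref{T2}, the nine heights $y_{ij},s_i$ are as follows.
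\[
\begin{array}{c|l|l}
k&\text{heights in $Y$, each twice}&\text{other heights}\\\hline
7&2t^2-t,\ t^2,\ (t-1)^2&2t-1,\ 1-t-t^2,\ t^2-t\\
8&1-2t,\ t^2-3t+1,\ (t-1)^2&-t^2,\ -t,\ t^2-5t+2\\
9&2t^2-t,\ t^2-t,\ 2t-1&t^2,\ t^2+t-1,\ 2t^2+t-1\\
10&2t^2-t,\ t^2,\ 2t-1&(t-1)^2,\ t^2-t,\ 2t^2+t-1\\
11&7t-4,\ 4t-2,\ 2t-1&6-10t,\ 3t-2,\ 2-3t
\end{array}
\]
The six numbers in each row are distinct and nonzero, so again there is no
additional incidence. In all eleven cases the prescribed incidences put at
least three multiple points on every line. Hence $\E_k(t)$ is non-reductive
and has type $k$.

The roots of $f_k$ are Galois conjugate, so they all give the same numbered
lattice. Different roots give different points of the moduli space, because
$t$ is a cross-ratio of four points at infinity that are determined by the
lattice. So the moduli space is the set of roots of $f_k$. Each quadratic
$f_k$ has two real roots, and every other $f_k$ has at least three roots. The
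quotient by conjugation is therefore reducible.

It remains to distinguish the lattices. Types 1--4 have two quadruple points.
Types 5 and 6 have one quadruple point and two outer points. Types 7--11 have
one quadruple point and one outer point. The field $\mathbb Q(t)$ is generated
by the cross-ratios of any realization, so up to isomorphism it is an
invariant of the lattice. It separates the types within the first two groups,
except for types 1 and 3, which differ in $|S|$. In the last group, the arrows
of Theorem \ref{onefull} form a 3-cycle for type 7, a 2-cycle for type 8, a
single arrow for type 9, and a path of length two for types 10 and 11. These
last two have different fields.
\end{proof}

\begin{rmk}\label{gap}
The arrangements $\E_{10}$ and $\E_{11}$ belong to Case 2, Subcase 2, item 2
of the proof of \cite[Theorem 5.2]{ATY}. In the notation used there, suppose
that $L_8\cap L_9$ is not a triple point. The computation places
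$L_9\cap L_{10}$ on $L_2$ and $L_8\cap L_{10}$ on $L_3$. However, one of these
two points may lie on $L_4$ instead, and this happens in $\E_{10}$ and
$\E_{11}$.
\end{rmk}

Complex conjugation is a diffeomorphism of $\mathbb{CP}^2$. So Theorem
\ref{main} and Randell's theorem give the following consequence.

\begin{cor}
Let $\A$ be a non-reductive arrangement of $10$ lines with a quadruple point,
not lattice isomorphic to any of $\E_1,\dots,\E_{11}$. Then $L(\A)$ determines
the complement of $\A$ up to diffeomorphism.
\end{cor}

\end{document}
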